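\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}
  {\endinnerrestated}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Fractional Uncertainty Principles and the Dirac Comb
by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the fractional uncertainty principle in the form
stated by Kumar, Ponce-Vanegas and Vega, including the uniqueness, positivity
and decay of the minimizer. Two test functions and one reflection replace the
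heat kernel and the potential theory of stable processes, and they turn the
two-sided decay estimate into an asymptotic formula. We also give short proofs
of the theorems of these authors on the Dirac comb and its multifractality.
\end{abstract}

\section{Introduction}

This note is motivated by the work of Kumar, Ponce-Vanegas and Vega \cite{KPV}
on the spreading of rough solutions of
\[
\partial_t u=\frac{i}{4\pi}\Delta u,\qquad u(x,0)=f(x),\qquad x\in\R^n .
\]
Throughout, $n\ge1$ and $0<\delta<1$. The data belong to
\[
\Sigma_\delta:=\{f\in L^2(\R^n)\mid
\norm{f}_{\Sigma_\delta}^2:=\norm{\abs{x}^\delta f}_2^2
+\norm{D^\delta f}_2^2<\infty\},
\]
where $(D^\delta f)^\wedge=\abs{\xi}^\delta\hat f$, and the spreading is
recorded by the moment
\[
h_\delta[f](t):=\int\abs{x}^{2\delta}\abs{u(x,t)}^2\,dx .
\]
There are two central results in \cite{KPV}: the uncertainty principle of the
title (Theorem~\ref{thm:static}) and a multifractality theorem
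(Theorem~\ref{thm:spectrum}). We prove both, along with their companions,
Theorems~\ref{thm:dynamical} and~\ref{thm:comb}. The numbering is that of
\cite{KPV}, and no result of that paper is assumed.

Heisenberg's inequality with fractional weights goes back to Hirschman
\cite{Hirschman}. The version in \cite{KPV} also describes the extremal
functions.

\begin{theorem}[Static, Fractional Uncertainty Principle]\label{thm:static}
The infimum
\begin{equation}\label{eq:static}
a_\delta^2:=\inf_{\norm{f}_2=1}\norm{\abs{x}^\delta f}_2\norm{D^\delta f}_2
\end{equation}
is positive, and it is attained at a strictly positive function $Q_\delta$
with $\norm{\abs{x}^\delta Q_\delta}_2=\norm{D^\delta Q_\delta}_2$. The
minimizers are exactly the functions $c\lambda^{n/2}Q_\delta(\lambda x)$ with
$\abs{c}=1$ and $\lambda>0$. For large $\abs{x}$ one has
$Q_\delta(x)\simeq\abs{x}^{-n-4\delta}$.
\end{theorem}

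In \cite{KPV}, uniqueness and positivity come from the Perron--Frobenius
theorem and the positivity of the fractional heat kernel. The decay, which is
the deepest part, is quoted from Kaleta and Kulczycki \cite{KK}. Their theorem
covers general confining potentials, and its proof uses the Feynman--Kac
semigroup of a stable process, uniform estimates for the associated harmonic
functions, and an iteration on the rate of decay. See \cite{CKW} for later
estimates of the heat kernel and the Green function.

We work only with the quadratic form and its Euler--Lagrange equation. Testing
the equation with $\min(kQ_\delta,1)$ shows that $Q_\delta$ is integrable.
Since $Q_\delta$ is its own Fourier transform, it is then continuous. A
reflection shows that it is radially non-increasing. Finally, testing with a
bump on a large annulus gives the upper and the lower bound at once, in the
sharper form
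\begin{equation}\label{eq:tail}
\lim_{\abs{x}\to\infty}\abs{x}^{n+4\delta}Q_\delta(x)
=2b_{n,\delta}\,Q_\delta(0),
\qquad
b_{n,\delta}:=\frac{\Gamma(\frac n2+\delta)}
{2\pi^{n/2+2\delta}\abs{\Gamma(-\delta)}} .
\end{equation}
No kernel estimate, barrier, regularity theory or iteration is needed.

The static inequality limits the concentration of a solution at two times.

\begin{theorem}[Dynamical, Fractional Uncertainty Principle]
\label{thm:dynamical}
Let $f\in\Sigma_\delta$ with $\norm{f}_2=1$. For all $t\in\R$ and $T\ne0$,
\begin{gather}
h_\delta[f](t)\ge a_\delta^4
\max\Big(\frac{1}{\norm{D^\delta f}_2^2},
\frac{\abs{t}^{2\delta}}{\norm{\abs{x}^\delta f}_2^2}\Big),
\label{eq:lower}\\
h_\delta[f](0)\,h_\delta[f](T)\ge a_\delta^4\abs{T}^{2\delta}.
\label{eq:twotimes}
\end{gather}
Equality holds in \eqref{eq:twotimes} precisely for
$f(x)=ce^{-\pi i\abs{x}^2/T}\lambda^{n/2}Q_\delta(\lambda x)$, with
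$\abs{c}=1$ and $\lambda>0$.
\end{theorem}

The other two theorems concern the Dirac comb $F_D=\sum_{m\in\Z}\delta_m$ on
the line. By cutting periodic data off with a function $\psi$ and subtracting
a background, the authors of \cite{KPV} are led to a distribution
$h_{\mathrm p,\delta}[F_D]$ that describes the fluctuations of $h_\delta$. We
recall its definition in \eqref{eq:defh}. As in the Talbot effect, rational
times play a special role. Put
\[
s:=2(1+\delta),\qquad \kappa:=2b_{1,\delta}/\norm{\psi}_2^2 .
\]

\begin{theorem}\label{thm:comb}
With the sum taken over reduced fractions,
\begin{equation}\label{eq:comb}
h_{\mathrm p,\delta}[F_D](2t)
=-\kappa\,\zeta(s)\sum_{p/q}\frac{w_q}{q^{s}}\,\delta_{p/q}(t),
\qquad
w_q:=\begin{cases}
1, & q\text{ odd},\\
2-2^s, & q\equiv2 \bmod 4,\\
2^s, & q\equiv0 \bmod 4.
\end{cases}
\end{equation}
\end{theorem}

Let $H_\delta$ be the right-continuous primitive on $\R$ of this measure, with
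$H_\delta(0-)=0$. Its spectrum of singularities $d_{H_\delta}(\gamma)$ is the
Hausdorff dimension of the set of $t\in[0,1)$ at which $H_\delta$ has H\"older
exponent $\gamma$.

\begin{theorem}\label{thm:spectrum}
With $\alpha:=1/(1+\delta)$,
\begin{equation}\label{eq:spectrum}
d_{H_\delta}(\gamma)=\begin{cases}
\alpha\gamma, & 0\le\gamma\le1/\alpha,\\
-\infty, & \gamma>1/\alpha .
\end{cases}
\end{equation}
At a rational point $t=p_0/q_0$ one has, for every $h>0$,
\begin{equation}\label{eq:rational}
\abs{H_\delta(t+h)-H_\delta(t)}\lesssim (q_0h)^{1+2\delta}.
\end{equation}
\end{theorem}

The proof in \cite{KPV} integrates a counting function of the jumps, extracts
the leading term of each increment, and distinguishes several ranges of
exponents, with a separate argument for exponent one. The sequel \cite{KPRV}
quotes the result and establishes the Frisch--Parisi formalism for $H_\delta$.
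We replace the case analysis by a single equivalence,
Lemma~\ref{lem:holder}, which also decides whether the H\"older exponent is
attained. The point is that the $k$-th largest jump in an interval of length
$h$ is $O((h/k)^{1+\delta})$ for $k\ge2$. The passage from exponents to
dimensions uses a theorem of Jarn\'ik and G\"uting. It is quoted in
\cite{KPV}; we include a proof.

\medskip
\textbf{Structure of the paper:}
\begin{itemize}
\item Section~\ref{sec:static} contains the proof of Theorem~\ref{thm:static}
and of \eqref{eq:tail}.
\item Section~\ref{sec:dynamical} recalls how Theorem~\ref{thm:dynamical}
follows.
\item Section~\ref{sec:periodic}, which is independent of the other two,
contains the proofs of Theorems~\ref{thm:comb} and~\ref{thm:spectrum}.
\end{itemize}

\subsection*{Notation}

\begin{itemize}
\item $\hat f(\xi):=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$, and $a_+:=\max(a,0)$.
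\item $A\lesssim B$ stands for $A\le CB$, and $A\simeq B$ for
$A\lesssim B\lesssim A$.
\item Fractions $p/q$ are reduced, with $q\ge1$. The unit mass at $r$ is
$\delta_r$, and $\zeta$ is Riemann's zeta function.
\item $\dim$ is Hausdorff dimension, with $\dim\emptyset=-\infty$.
\end{itemize}

\section{Static, Fractional Uncertainty Principle}\label{sec:static}

Let $K(z):=b_{n,\delta}\abs{z}^{-n-2\delta}$. We start from the classical
formula
\[
\abs{\xi}^{2\delta}=2\int(1-\cos2\pi\xi\cdot z)K(z)\,dz .
\]
Up to the value of the constant, which Theorem~\ref{thm:static} does not need,
it follows by rotation and scaling. By Plancherel's theorem it gives, for
$f\in L^2$,
\begin{equation}\label{eq:form}
\norm{D^\delta f}_2^2=\iint\abs{f(x)-f(y)}^2K(x-y)\,dx\,dy ,
\end{equation}
and by Fourier inversion it gives
\begin{equation}\label{eq:origin}
-D^{2\delta}\varphi(0)=2\int K\varphi,
\qquad\text{for }\varphi\in C_0^\infty(\R^n\setminus\{0\}).
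\end{equation}

As in \cite{KPV}, we first minimize a sum instead of a product. Set
\[
E:=\inf_{\norm{f}_2=1}\norm{f}_{\Sigma_\delta}^2,\qquad
G:=\{f\in\Sigma_\delta\mid\norm{f}_{\Sigma_\delta}^2=E\norm{f}_2^2\}.
\]
The form $\norm{f}_{\Sigma_\delta}^2-E\norm{f}_2^2$ is non-negative. By the
Cauchy--Schwarz inequality for this form, $G$ is the linear space of all
$f\in\Sigma_\delta$ such that
\begin{equation}\label{eq:EL}
\int(\abs{x}^{2\delta}-E)f\bar g\,dx=-(D^\delta f,D^\delta g)_{L^2}
\qquad\text{for all }g\in\Sigma_\delta .
\end{equation}

The compactness and modulus arguments in the first lemma are standard; compare
Chapters 7 and 11 of \cite{LL}. Testing with an approximation of the sign
function is a familiar way to obtain $L^1$ bounds, as in \cite{BS}.

\begin{lemma}\label{lem:ground}
We have $E>0$ and $G=\mathbb{C}Q$, where $Q\ge0$ is continuous and integrable,
$\norm{Q}_2=1$, and $Q(0)=\int Q$.
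\end{lemma}

\begin{proof}
Let $T_R$ be the restriction to $\abs{\xi}\le R$ followed by the restriction
to $\abs{x}\le R$. This operator is Hilbert--Schmidt, hence compact, and
\[
\norm{f-T_Rf}_2\le\norm{f}_{L^2(\abs{x}>R)}+\norm{\hat f}_{L^2(\abs{\xi}>R)}
\le2R^{-\delta}\norm{f}_{\Sigma_\delta}.
\]
So a normalized minimizing sequence has a subsequence that converges in $L^2$.
By Fatou's lemma in $x$ and in $\xi$, the limit is a minimizer. Thus
$G\neq\{0\}$ and $E>0$.

Let $0\ne f\in G$. Replacing $f$ by $\abs{f}$ does not increase the integrand
in \eqref{eq:form}. By minimality, $\abs{f}\in G$ and the integrand is
unchanged a.e., which means that $f(x)\overline{f(y)}\ge0$ a.e. Hence
$f=c\abs{f}$ for a constant $c$.

Apply \eqref{eq:EL} to $\abs{f}$, with $g_k:=\min(k\abs{f},1)$. This is a
non-decreasing Lipschitz function of $\abs{f}$ that vanishes with $f$, so
\eqref{eq:form} and its bilinear version give $g_k\in\Sigma_\delta$ and
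$(D^\delta\abs{f},D^\delta g_k)_{L^2}\ge0$. Therefore
\[
\int(\abs{x}^{2\delta}-E)_+\abs{f}\,g_k\,dx
\le\int(E-\abs{x}^{2\delta})_+\abs{f}\,dx<\infty .
\]
Since $\abs{f}g_k\uparrow\abs{f}$ as $k\to\infty$, and $f$ is locally
integrable, we get $f\in L^1$.

The linear functional $f\mapsto\int f=c\norm{f}_1$ is thus injective on $G$,
so $G=\mathbb{C}Q$ with $Q\ge0$ and $\norm{Q}_2=1$. The Fourier transform
preserves both norms in the definition of $G$, so $\hat Q=\omega Q$ with
$\abs{\omega}=1$. Hence $Q=\abs{\hat Q}$, which is continuous and equals
$\int Q$ at the origin.
\end{proof}

The next proof is the two-point rearrangement argument of \cite{BT,BrS}.

\begin{lemma}\label{lem:monotone}
The function $Q$ is radial and non-increasing in $\abs{x}$.
\end{lemma}

\begin{proof}
By continuity it is enough to rule out points with $\abs{x_0}<\abs{x_1}$ and
$Q(x_0)<Q(x_1)$. Given such points, let $x\mapsto x'$ be the reflection that
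exchanges them, and let $\Omega:=\{x\mid\abs{x-x_0}<\abs{x-x_1}\}$. For
$x,y\in\Omega$ we have $\abs{x-y}<\abs{x-y'}$. In particular
$\abs{y}<\abs{y'}$, because $0\in\Omega$. Define
\[
Q^*(x):=\max(Q(x),Q(x')),\quad Q^*(x'):=\min(Q(x),Q(x')),
\qquad x\in\Omega .
\]
This moves the larger value of each pair closer to the origin, and it does
change $Q$ near $x_0$. Hence $\norm{Q^*}_2=1$ and
$\norm{\abs{x}^\delta Q^*}_2<\norm{\abs{x}^\delta Q}_2$.

For real $f$, the right side of \eqref{eq:form} is the integral over
$\Omega\times\Omega$ of $K(x-y)A+K(x-y')B$, where
\begin{align*}
A&:=(f(x)-f(y))^2+(f(x')-f(y'))^2,\\
B&:=(f(x)-f(y'))^2+(f(x')-f(y))^2 .
\end{align*}
When we pass from $Q$ to $Q^*$, the sum $A+B$ is unchanged, while
$B-A=2(f(x)-f(x'))(f(y)-f(y'))$ is replaced by its absolute value. Since
$K(x-y)\ge K(x-y')$, we get $\norm{D^\delta Q^*}_2\le\norm{D^\delta Q}_2$.
Then $\norm{Q^*}_{\Sigma_\delta}^2<E$, which is impossible.
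\end{proof}

The equation now gives the averages of $Q$ over large annuli. Monotonicity
converts them into pointwise values, as in the monotone density theorem of
Tauberian theory.

\begin{lemma}\label{lem:tail}
As $\abs{x}\to\infty$, we have
$\abs{x}^{n+4\delta}Q(x)\to M:=2b_{n,\delta}\int Q$.
\end{lemma}

\begin{proof}
Take a non-zero $\varphi\ge0$ in $C_0^\infty(\R^n\setminus\{0\})$, and use
$g(x)=R^{2\delta}\varphi(x/R)$ in \eqref{eq:EL}. After substituting $x=Ry$ on
the left, we obtain
\[
R^{n+4\delta}\int Q(Ry)\big(\abs{y}^{2\delta}-ER^{-2\delta}\big)\varphi(y)\,dy
=-\int Q(x)\,(D^{2\delta}\varphi)(x/R)\,dx .
\]
The function $D^{2\delta}\varphi$ is bounded and continuous, because its
Fourier transform is integrable. Since $Q\in L^1$, dominated convergence and
\eqref{eq:origin} show that the right side tends to
$M\int\abs{y}^{-n-2\delta}\varphi(y)\,dy$ as $R\to\infty$.

Fix a unit vector $e$ and $0<\varepsilon<1$. If $\varphi$ is supported in
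$1-\varepsilon<\abs{y}<1$, then on its support $Q(Ry)\ge Q(Re)$, and
$\abs{y}^{2\delta}>ER^{-2\delta}$ for large $R$. Hence
\[
\limsup_{R\to\infty}R^{n+4\delta}Q(Re)
\le M\,\frac{\int\abs{y}^{-n-2\delta}\varphi}{\int\abs{y}^{2\delta}\varphi}
\le M(1-\varepsilon)^{-n-4\delta}.
\]
If $\varphi$ is supported in $1<\abs{y}<1+\varepsilon$, then $Q(Ry)\le Q(Re)$,
and in the same way the lower limit is at least
$M(1+\varepsilon)^{-n-4\delta}$. Let $\varepsilon\to0$.
\end{proof}

It remains to return from the sum to the product.

\begin{restated}{\ref{thm:static}}
We have $a_\delta>0$, and the minimizers of \eqref{eq:static} are the functions
$c\lambda^{n/2}Q_\delta(\lambda x)$, with $\abs{c}=1$, $\lambda>0$ and
$Q_\delta:=Q$. This function is strictly positive, and it satisfies
$\norm{\abs{x}^\delta Q_\delta}_2=\norm{D^\delta Q_\delta}_2$ and
\eqref{eq:tail}.
\end{restated}

\begin{proof}
Neither factor in \eqref{eq:static} can vanish, so the product is finite only
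for $f\in\Sigma_\delta$. For such $f$, the dilate
$f_\lambda(x):=\lambda^{n/2}f(\lambda x)$ satisfies
\[
\norm{f_\lambda}_{\Sigma_\delta}^2
=\lambda^{-2\delta}\norm{\abs{x}^\delta f}_2^2
+\lambda^{2\delta}\norm{D^\delta f}_2^2
\ge2\norm{\abs{x}^\delta f}_2\norm{D^\delta f}_2 ,
\]
with equality just for the $\lambda$ that makes the two terms equal. Thus
$2a_\delta^2=E>0$, and a normalized $f$ minimizes the product if and only if
some $f_\lambda$ lies in $G=\mathbb{C}Q$. For $f=Q$ the best $\lambda$ is $1$,
so its two norms agree. Lemmas~\ref{lem:ground} and~\ref{lem:tail} give
\eqref{eq:tail}, with a positive limit. Hence $Q>0$ outside a ball, and then
everywhere by Lemma~\ref{lem:monotone}.
\end{proof}

\section{Dynamical, Fractional Uncertainty Principle}\label{sec:dynamical}

The deduction in \cite{KPV} is already brief, and we follow it.

\begin{restated}{\ref{thm:dynamical}}
Every normalized $f\in\Sigma_\delta$ satisfies \eqref{eq:lower} and
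\eqref{eq:twotimes}. Equality holds in the latter if and only if
$e^{\pi i\abs{x}^2/T}f$ is one of the minimizers in Theorem~\ref{thm:static}.
\end{restated}

\begin{proof}
Let $g:=e^{\pi i\abs{x}^2/T}f$. The formula for the free propagator gives
$\abs{u(x,T)}=\abs{T}^{-n/2}\abs{\hat g(x/T)}$, so
\[
h_\delta[f](0)\,h_\delta[f](T)
=\abs{T}^{2\delta}\norm{\abs{x}^\delta g}_2^2\norm{D^\delta g}_2^2 .
\]
Theorem~\ref{thm:static} for $g$ yields \eqref{eq:twotimes}, its cases of
equality, and the second bound in \eqref{eq:lower}. The first bound is
Theorem~\ref{thm:static} for $u(\cdot,t)$, since
$\abs{\hat u(\cdot,t)}=\abs{\hat f}$.
\end{proof}

\section{Periodic Data}\label{sec:periodic}

In Section 4.1 of \cite{KPV} the distribution $h_{\mathrm p,\delta}[F_D]$ is
defined through its Fourier transform. Written as a series, the definition is
\begin{equation}\label{eq:defh}
h_{\mathrm p,\delta}[F_D](2t):=-\kappa\sum_{m_1\ne m_2}
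\frac{e^{2\pi it(m_1^2-m_2^2)}}{\abs{m_1-m_2}^{1+2\delta}},
\qquad m_1,m_2\in\Z .
\end{equation}
For fixed $d=m_1-m_2$ the frequencies $d^2+2dm_2$ are distinct integers.
Hence the series converges absolutely when paired with a Schwartz function,
and we may sum it in any order.

\subsection{The Dirac comb}

Summing first with $d$ fixed avoids the divisor sums of \cite{KPV}.

\begin{restated}{\ref{thm:comb}}
The distribution \eqref{eq:defh} is the locally finite measure \eqref{eq:comb}.
\end{restated}

\begin{proof}
Poisson's formula gives
$\sum_me^{4\pi idmt}=\frac1{2\abs{d}}\sum_l\delta_{l/(2d)}(t)$. Pairing $d$
with $-d$, we find
\[
h_{\mathrm p,\delta}[F_D](2t)
=-\kappa\sum_{d\ge1}\frac{e^{2\pi id^2t}}{d^{s}}
\sum_{l\in\Z}\delta_{l/(2d)}(t).
\]
As $s>2$, this converges in total variation on bounded intervals. The $d$-th
term has an atom at $p/q$ exactly when $q\mid2d$.

For odd $q$ this means $d=jq$. The phase is then $1$, and the sum over $j\ge1$
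is $\zeta(s)q^{-s}$. For even $q$ it means $d=jq/2$. Since $p$ is odd, the
phase is $(-1)^{jq/2}$, and the sum is
$2^sq^{-s}\sum_j(-1)^{jq/2}j^{-s}$. This equals $w_q\zeta(s)q^{-s}$, because
$\sum_j(-1)^jj^{-s}=(2^{1-s}-1)\zeta(s)$.
\end{proof}

From now on we use only that the atom at $p/q$ has modulus $\simeq q^{-s}$.

\begin{definition}[H\"older exponent]
For $l\ge0$ we write $H\in C^l(t)$ if
$\abs{H(r)-P(r)}\lesssim\abs{r-t}^l$ for $r$ near $t$, for some polynomial $P$
of degree at most $l$. The H\"older exponent $\gamma_H(t)$ is the supremum of
these $l$.
\end{definition}

\begin{definition}[Irrationality measure]
For irrational $t$, we denote by $\mu(t)$ the supremum of those $m$ for which
$\abs{t-p/q}<q^{-m}$ has infinitely many solutions. Equivalently, it is the
infimum of those $m$ for which $\inf_{p/q}q^m\abs{t-p/q}>0$, with
$\inf\emptyset=\infty$.
\end{definition}

By Dirichlet's theorem, $\abs{t-p/q}<q^{-2}$ has infinitely many solutions for
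every irrational $t$, so $\mu(t)\ge2$.

The necessity in the next lemma is Jaffard's observation that nearby jumps
limit pointwise regularity \cite{Jaffard}; see also Lemma~2 of \cite{DJ}. In
\cite{KPV} that argument serves to exclude exponents above $1+\delta$. The
idea of setting apart the smallest denominator is also taken from \cite{KPV}.

\begin{lemma}\label{lem:holder}
Let $t\in\R$ and $l>0$. Then $H_\delta\in C^l(t)$ if and only if there is a
constant $C$ such that
\begin{equation}\label{eq:dioph}
q^{-s}\le C\abs{t-p/q}^l\qquad\text{for all }p/q .
\end{equation}
Consequently $\gamma_{H_\delta}(t)=s/\mu(t)$ for irrational $t$, and
$\gamma_{H_\delta}(t)=0$ for rational $t$.
\end{lemma}

\begin{proof}
Suppose that $H_\delta\in C^l(t)$. At a fraction $p/q$ near $t$, both
one-sided limits of $H_\delta-P$ are $O(\abs{t-p/q}^l)$, and their difference
is the jump of $H_\delta$. This gives \eqref{eq:dioph} near $t$, and away from
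$t$ it is trivial.

Suppose that \eqref{eq:dioph} holds. Then $t$ is irrational, and $l\le s/2$ by
Dirichlet's theorem. Let $0<\abs{h}\le1$, and list the fractions in the closed
interval between $t$ and $t+h$ so that their denominators satisfy
$q_1\le q_2\le\cdots$. By \eqref{eq:dioph}, $q_1^{-s}\le C\abs{h}^l$. The first
$k$ fractions are at least $q_k^{-2}$ apart, so $(k-1)q_k^{-2}\le\abs{h}$.
Since $s/2>1$,
\[
\abs{H_\delta(t+h)-H_\delta(t)}\lesssim\sum_{k\ge1}q_k^{-s}
\le C\abs{h}^l+\sum_{k\ge2}\Big(\frac{\abs{h}}{k-1}\Big)^{s/2}
\lesssim\abs{h}^l .\qedhere
\]
\end{proof}

The last ingredient is the theorem of Jarn\'ik \cite{Jarnik} and G\"uting
\cite{Guting}. A reader who accepts it may skip the proof, which is a variant
of the usual Cantor construction (compare Section 10.3 of \cite{Falconer}).

\begin{lemma}\label{lem:jarnik}
For $2\le m\le\infty$, the set of irrational $t\in[0,1)$ with $\mu(t)=m$ has
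dimension $2/m$.
\end{lemma}

\begin{proof}
Let $1<m'<m$. A point with $\mu(t)\ge m$ lies in infinitely many intervals
$\abs{t-p/q}<q^{-m'}$ with $0\le p\le q$, and
$\sum_q(q+1)q^{-m'\sigma}<\infty$ for $\sigma>2/m'$. Hence
\begin{equation}\label{eq:upper}
\dim\{\mu\ge m\}\le2/m .
\end{equation}
Since Liouville numbers exist, this settles the case $m=\infty$.

For $m<\infty$ put $N_k:=2^{k!}$, $L_k:=\lceil N_k^m\rceil$ and
$B_k:=L_1\cdots L_k$, with $B_0:=1$. Let $S_k$ be the set of fractions in
$[0,1)$ with denominator at most $N_k$. Its points are more than
$N_k^{-2}\ge1/L_k$ away from each other and from $1$. The square $[1,N_k]^2$
contains at least $N_k^2(1-\sum_{d\ge2}d^{-2})\ge N_k^2/3$ coprime pairs, so
\[
1/\#S_k\le6N_k^{-2}\le12L_k^{-2/m}.
\]
The intervals $[r,r+1/L_k]$, $r\in S_k$, are disjoint and lie in $[0,1]$.
Start from $[0,1]$, and at step $k$ replace each interval by a scaled copy of
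this family, dividing its mass equally. This defines a probability measure
$\nu$ on a Cantor set. The intervals of generation $k$ have length $1/B_k$ and
mass at most $12^kB_k^{-2/m}$.

Their left endpoints are $\sum_{j\le k}r_j/B_{j-1}$ with $r_j\in S_j$, and
these have denominators at most $B_{k-1}N_1\cdots N_k=N_k^{1+o(1)}$. As
$1/B_k\le N_k^{-m}$, every irrational point of the Cantor set has $\mu\ge m$.

Let $J$ be an interval with $1/B_k\le\abs{J}<1/B_{k-1}$, and put
$v:=B_{k-1}\abs{J}\in[1/L_k,1)$. It meets at most two intervals of generation
$k-1$. In each of them it meets at most $vN_k^2+2$ children, which is a
proportion at most $6v+24L_k^{-2/m}\le30v^{2/m}$. Therefore, for every
$\varepsilon>0$,
\[
\nu(J)\le60\cdot12^{k-1}\abs{J}^{2/m}
\le C_\varepsilon\abs{J}^{2/m-\varepsilon},
\]
because $B_{k-1}$ grows faster than any exponential. It follows that $\nu$
vanishes on sets of dimension less than $2/m$. These include the rationals
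and, by \eqref{eq:upper}, the sets $\{\mu\ge m+1/j\}$ for $j\ge1$. So
$\{\mu=m\}$ has full $\nu$-measure, and its dimension is at least $2/m$.
\end{proof}

\begin{restated}{\ref{thm:spectrum}}
The spectrum of singularities of $H_\delta$ is \eqref{eq:spectrum}, and
\eqref{eq:rational} holds at every rational point $t=p_0/q_0$.
\end{restated}

\begin{proof}
By Lemma~\ref{lem:holder}, no exponent exceeds $s/2=1/\alpha$. For
$0\le\gamma\le s/2$, the points with exponent $\gamma$ are the irrationals
with $\mu=s/\gamma$, together with the rationals if $\gamma=0$. By
Lemma~\ref{lem:jarnik} they form a set of dimension $2\gamma/s=\alpha\gamma$.

If $p/q\in(t,t+h]$, then $pq_0-p_0q$ is a positive integer not exceeding
$q_0qh$. So at most $\lfloor q_0qh\rfloor$ of these fractions have denominator
$q$, and
\[
\abs{H_\delta(t+h)-H_\delta(t)}
\lesssim q_0h\sum_{q\ge1/(q_0h)}q^{-1-2\delta}
\lesssim(q_0h)^{1+2\delta}.\qedhere
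\]
\end{proof}

\end{document}
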